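\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\M{\mathcal M}
\def\X{\mathcal X}
\def\T{\mathcal T}
\def\PP{\mathcal P}
\def\HH{\mathcal H}
\def\I{\mathbb I}
\def\C{\mathbb C}
\def\Im{{\rm Im}\,}
\def\diag{{\rm diag}}
\newcommand{\stm}[1]{\vspace{0.1in}\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf Initial-boundary value problems of the $n$-component nonlinear Schr\"odinger equation with an arbitrary Hermitian coupling: global solvability and Riemann-Hilbert problems determined by the prescribed data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the $n$-component nonlinear Schr\"odinger (NLS) equation on a finite interval, with a Hermitian coupling matrix of any signature. For $n=3$, Yan expressed the solution through a Riemann-Hilbert (RH) problem, assuming that the solution exists and that certain spectral functions have generic zeros. The jumps of that problem contain unknown boundary values. We give a uniquely solvable RH problem which needs no assumption on zeros. Although the energy may be indefinite, we prove existence up to any time for Neumann and Robin data of any size on every interval, and for Dirichlet data of any size on the half-line and on all sufficiently long intervals. In these cases the perturbation series for the unknown boundary values is Mittag-Leffler summable to the true values, for arbitrary initial data. For linearizable boundary conditions (Dirichlet, Robin, mixed or periodic) we eliminate the boundary values completely. The solution is then given for all times by one RH problem, without poles or branch cuts, whose contour and spectral data depend only on the initial datum.

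\vspace{0.1in}\noindent{\it Keywords:} Riemann-Hilbert problem; Multi-component NLS equation; Initial-boundary value problem; Nonlocal conservation law; Dirichlet-to-Neumann map; Linearizable boundary conditions
\end{abstract}

\section{Introduction}

The inverse scattering transform solves the Cauchy problem for the NLS equation \cite{zs} and its vector version \cite{man} by linear operations on the initial datum. The unified method of Fokas \cite{f} carries this idea over to domains with a boundary. It produces a Riemann-Hilbert (RH) problem which involves more boundary values than can be prescribed, so the missing ones have to be found or eliminated.

On a finite interval, the scalar NLS equation was treated by Fokas and Its \cite{fi}, who left the rigorous analysis of the equations for the missing values open. Lenells and Fokas \cite{lf} showed that these values can be computed at each order of a formal expansion in the amplitude. Two-component systems were considered in \cite{xf,tian}, and a general three-component system by Yan \cite{yan}.

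We consider the $n$-component NLS equation
\begin{equation}\label{nls}
iq_t+q_{xx}=F(q):=2(q^*\M q)\,q,\qquad (x,t)\in\Omega=[0,L]\times[0,T],
\end{equation}
where $q(x,t)\in\C^n$, the star is the conjugate transpose, and $\M$ is any Hermitian matrix. The system of \cite{yan} is the case $n=3$, $\M^2=\I$. For each endpoint $a\in\{0,L\}$ we fix an orthogonal projection $\Pi_a$ of $\C^n$ and a real number $\chi_a$, and we impose
\begin{equation}\label{ibv}
q(x,0)=q_0(x),\qquad B_aq:=\big[\Pi_aq+(\I-\Pi_a)(q_x-\chi_aq)\big]_{x=a}=g_a(t).
\end{equation}
The choice $\Pi_a=\I$ is the Dirichlet condition, and $\Pi_a=0$ is the Robin condition (Neumann if $\chi_a=0$). The data always satisfy $q_0\in H^2$, $g_a\in C^2[0,T]$ and $B_aq_0=g_a(0)$. A {\it solution} is an element of
\[
\X_T=C([0,T];H^2)\cap C^1([0,T];L^2).
\]
The length $L$ is finite unless stated otherwise. If $L=\infty$, all terms at $x=L$ are omitted. We write $\|\cdot\|$ for the $L^2$ norm in $x$ and $|\cdot|$ for the Euclidean or operator norm.

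The RH representation in \cite[Theorem 3.1]{yan} assumes that a smooth solution exists. It also assumes that four spectral functions have finitely many zeros, all simple, distinct and off the contour. The missing boundary values are characterized in \cite[Theorems 4.2 and 5.3]{yan} for $q_0=0$, by nonlinear integral equations which are solved as formal series. Such equations remain even for linearizable boundary conditions \cite[Proposition 5.5]{yan}.

More is known for $n=1$. Global solutions with nonhomogeneous boundary data have been obtained from the energy balance \cite{cb,bsz}. This argument fails for indefinite $\M$, since the energy $\int[q_x^*\M q_x+(q^*\M q)^2]dx$ then gives no control of $\|q_x\|$. RH problems defined by the initial datum alone are known for the scalar Robin problem on the half-line \cite{is,ll} and for the scalar periodic problem \cite{fl,dfl}. The latter uses an explicit square root with branch cuts. For several components the integrable boundary conditions are known \cite{hs,dfr,cz}, and so are finite-gap solutions \cite{eei}. We know of no solution of the interval or periodic problem with general initial data.

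We prove the following for all $n$ and $\M$.
\begin{itemize}
\item[(i)] Every solution is represented by a uniquely solvable RH problem, with no assumption on zeros (Theorem 3.2).
\item[(ii)] The Neumann and Robin problems are solvable for all data, $L$ and $T$ (Theorem 4.3). The Dirichlet problem is solvable for all data and $T$ if $L$ is large enough or infinite (Theorem 4.5).
\item[(iii)] In the cases (ii), the missing boundary values are obtained by summing their perturbation series, with no smallness condition and with arbitrary $q_0$ (Theorem 4.7).
\item[(iv)] For linearizable conditions, the RH problem can be written in terms of $q_0$ alone, for all $L$ and all times (Theorem 5.3).
\end{itemize}

Several tools come from earlier work. Removing poles by using an entire eigenfunction in a region which contains them goes back to Zhou \cite{zhou}; see also \cite{bm}, and \cite{kwxz} for scalar non-decaying data and contours around the spectrum. The monodromy matrix of Sec.~5 is Sklyanin's \cite{skl}; see also \cite{zhang}. The algebra behind the nonlocal conservation laws of Sec.~4.3 is that of the constrained KP hierarchy \cite{ss} and of the Yangian symmetry \cite{mrsz}. Our contribution there is to use these laws as positive substitutes for the momentum and energy in a boundary estimate of the type used in \cite{cb}.

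Sec.~2 contains the spectral analysis of the Lax pair and Sec.~3 the RH problem. Sec.~4 treats the nonlinearizable boundary conditions, including the large $L$ limit. Sec.~5 treats the linearizable ones.

\section{The spectral analysis of an $(n+1)\times(n+1)$ Lax pair}

\subsection*{\it 2.1. The fundamental solution}

Let $q\in\X_T$ solve (\ref{nls}). Put $p=q^*\M$, $\sigma=\diag(\I_n,-1)$ and
\[
U=\begin{pmatrix}0&q\\ p&0\end{pmatrix},\qquad
W=2kU-iU_x\sigma=\begin{pmatrix}0&2kq+iq_x\\ 2kp-ip_x&0\end{pmatrix}.
\]
Eq.~(\ref{nls}) is the compatibility condition of
\begin{equation}\label{lax}
\psi_x=(-ik\sigma+U)\psi,\qquad \psi_t=(-2ik^2\sigma+W-iU^2\sigma)\psi .
\end{equation}
Matrices are split into blocks of sizes $n$ and $1$. We write $Z^{\rm d}$ and $Z^{\rm o}$ for the block diagonal and off-diagonal parts of $Z$. Let $\iota_+$ consist of the first $n$ columns of $\I$ and let $\iota_-$ be the last column, so that $\sigma\iota_\pm=\pm\iota_\pm$. For $z=(x,t)$ put $\theta(z)=kx+2k^2t$.

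Define $\Psi(z,k)$ by solving the $t$-equation on $x=0$ with $\Psi(0,0,k)=\I$, and then the $x$-equation. Since $U\in C^1([0,T];L^2)$, we have $\Psi\in C^1([0,T];H^1)$. By compatibility, the defect of $\Psi$ in the $t$-equation solves the $x$-equation. It vanishes at $x=0$, hence everywhere. Thus $\Psi$ solves (\ref{lax}), and it is invertible and entire in $k$. We set
\[
P(z,z',k)=\Psi(z,k)\Psi(z',k)^{-1},\qquad
E(z,k)=\I+\frac{\sigma W}{4ik^2}=\I+\frac{\sigma U}{2ik}+\frac{U_x}{4k^2}.
\]

\subsection*{\it 2.2. Asymptotic behavior for large $k$}

\stm{Proposition 2.1.} {\it Let $z,z'\in\Omega$ and $\vartheta=\theta(z)-\theta(z')$. There are constants $C,k_0$ such that the following holds for $|k|\ge k_0$.

(i) If $z,z'$ have the same $x$ or the same $t$, then $|P(z,z',k)-e^{-i\vartheta\sigma}|\le C|k|^{-1/2}e^{|\Im\vartheta|}$.

(ii) If they have the same $t$, then $E(z)^{-1}P(z,z')E(z')=e^{-i\vartheta\sigma}+Z$, where
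\[
|Z|\le C|k|^{-1}e^{|\Im\vartheta|},\qquad |Z^{\rm o}|\le C|k|^{-2}e^{|\Im\vartheta|}.
\]
In (ii), $C$ and $k_0$ depend only on $\M$, $L$ and a bound for $\|q(t)\|_{H^2}$.}

\stm{Proof.} Substituting $\psi=E\varphi$ into the $x$-equation gives
\[
\varphi_x=(-ik\sigma+\mathcal R)\varphi,\qquad \mathcal R=E^{-1}\Big[U(E-\I)-\frac{U_{xx}}{4k^2}\Big].
\]
The matrix $U(E-\I)$ is block diagonal. Hence $\|\mathcal R\|_{L^1}=O(|k|^{-1})$ and $\|\mathcal R^{\rm o}\|_{L^1}=O(|k|^{-2})$. The norm $|e^{-i\vartheta\sigma}|=e^{|\Im\vartheta|}$ is multiplicative along a segment, so the $j$th term of the Volterra series is at most $e^{|\Im\vartheta|}\|\mathcal R\|_{L^1}^j/j!$. Every contribution to the off-diagonal part contains a factor $\mathcal R^{\rm o}$. This proves (ii), and also (i) for equal $t$.

For equal $x$ we use the interpolation inequalities
\begin{equation}\label{gn}
\|f\|_\infty\le C\|f\|^{3/4}\|f\|_{H^2}^{1/4},\qquad \|f'\|_\infty\le C\|f\|^{1/4}\|f\|_{H^2}^{3/4}.
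\end{equation}
They show that $q$ and $q_x$ are H\"older continuous in $t$ with exponents $3/4$ and $1/4$. Thus $|W(t)-W(t')|\le C|k|^{-1/2}$ when $|t-t'|\le|k|^{-2}$. Let $\tilde W(t)$ be the mean of $W$ over $[t,t+|k|^{-2}]$, where $W$ is continued as a constant beyond $T$. Put $E_1=\sigma\tilde W/(4ik^2)$. The substitution $\psi=(\I+E_1)\varphi$ gives $\varphi_t=(-2ik^2\sigma+\tilde{\mathcal R})\varphi$, with
\[
(\I+E_1)\tilde{\mathcal R}=(W-\tilde W)-E_{1t}+(WE_1-iU^2\sigma)-iU^2\sigma E_1 .
\]
The first two terms are $O(|k|^{-1/2})$. The last two are $O(|k|^{-1})$, because $W\sigma W=-4k^2U^2\sigma+O(|k|)$. The Volterra series now gives (i). $\square$

\vspace{0.1in}
For given $k$, let $z_+$ be a corner of $\Omega$ at which $\Im\theta$ is smallest, and $z_-$ a corner at which it is largest.

\stm{Corollary 2.2.} {\it As $k\to\infty$, uniformly in $z\in\Omega$, the matrices
\[
\Xi_\pm(z,k)=e^{\pm i(\theta(z)-\theta(z_\pm))}P(z,z_\pm,k)
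\]
are bounded and satisfy $\Xi_\pm\iota_\pm=\iota_\pm+O(|k|^{-1/2})$.}

\stm{Proof.} Join $z_\pm$ to $z$ by a horizontal and a vertical segment. On each of them $\pm\Im\vartheta\ge0$, so $|e^{\pm i\vartheta}|=e^{-|\Im\vartheta|}$. Apply Proposition 2.1(i) twice. $\square$

\section{The matrix Riemann-Hilbert problem}

Suppose that finitely many smooth arcs divide $\C$ into regions $\Lambda_j$. Let $G_j(k)$ be analytic in $\Lambda_j$, and continuous and invertible on $\bar\Lambda_j$. For fixed $z$, the {\it RH problem with data $\{G_j\}$} asks for a matrix $m(z,k)$ with the following properties:
\begin{itemize}
\item $m$ is analytic in each $\Lambda_j$ and has a continuous extension $m_j$ to $\bar\Lambda_j$;
\item $m_l=m_j\,e^{-i\theta\sigma}G_j^{-1}G_l\,e^{i\theta\sigma}$ on $\bar\Lambda_j\cap\bar\Lambda_l$;
\item $m\to\I$ uniformly as $k\to\infty$.
\end{itemize}

\stm{Lemma 3.1.} {\it Assume that $\Psi G_je^{i\theta\sigma}\to\I$ as $k\to\infty$ in $\bar\Lambda_j$, uniformly in $z\in\Omega$. Then $m_j=\Psi G_je^{i\theta\sigma}$ is the only solution of the RH problem, and its upper right block $m_{12}$ satisfies
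\begin{equation}\label{rec}
q(x,t)=2i\lim_{k\to\infty,\ \arg k=\pi/4}k\,m_{12}(x,t,k),\qquad 0\le x<L .
\end{equation}}

\stm{Proof.} This $m$ is an invertible solution. If $m'$ is another solution, then $m'm^{-1}$ is continuous on $\C$ and analytic off the arcs. It is therefore entire, and it equals $\I$ by Liouville's theorem. The $x$-equation gives
\[
m_{12}(x)=e^{2ik(L-x)}m_{12}(L)-\int_x^Le^{2ik(y-x)}q(y)m_{22}(y)\,dy .
\]
On the ray, the first term is exponentially small, and the kernel $-2ike^{2ik(y-x)}$, $y>x$, is an approximate identity. Since $m_{22}\to1$ uniformly, (\ref{rec}) follows. $\square$

\vspace{0.1in}
Let $z_1,\dots,z_4$ be the corners $(0,T)$, $(0,0)$, $(L,0)$, $(L,T)$. The eigenfunctions and spectral functions of \cite{fi,yan} are
\[
\mu_j(z,k)=P(z,z_j,k)e^{i(\theta(z)-\theta(z_j))\sigma},\qquad
S=\mu_1(z_2,k),\quad s=\mu_3(z_2,k),\quad \mathbb S=\mu_4(z_2,k).
\]
The matrices $S,s,\mathbb S$ are found from $q_0$ and the boundary values of $q$ and $q_x$, by solving (\ref{lax}) along three sides of $\Omega$. Put
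\begin{equation}\label{G}
G_0=\I,\quad G_1=(\iota_+,\mathbb S\iota_-),\quad G_2=(S\iota_+,s\iota_-),\quad G_3=(s\iota_+,S\iota_-),\quad G_4=(\mathbb S\iota_+,\iota_-).
\end{equation}
Let $\Lambda_0$ be the disc $|k|<k_*$, and let $\Lambda_j$ be the part of the $j$th quadrant where $|k|>k_*$.

\stm{Theorem 3.2.} {\it Let $q\in\X_T$ be any solution of (\ref{nls}). If $k_*$ is large, each $G_j$ is invertible on $\bar\Lambda_j$. For every such $k_*$ and every $z\in\Omega$, the RH problem with data (\ref{G}) has exactly one solution, and (\ref{rec}) holds.}

\stm{Proof.} In the four quadrants, $(z_+,z_-)$ equals $(z_2,z_4)$, $(z_1,z_3)$, $(z_3,z_1)$ and $(z_4,z_2)$, respectively. Hence $\Psi G_je^{i\theta\sigma}=(\Xi_+\iota_+,\Xi_-\iota_-)\to\I$ by Corollary 2.2. At $z=(0,0)$ this says that $G_j\to\I$, which gives the invertibility. Now apply Lemma 3.1. $\square$

\section{The nonlinearizable boundary conditions}

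We now prove that the solution exists, and we compute the boundary values needed in (\ref{G}).

\subsection*{\it 4.1. Reduction to an a priori bound}

Let $A=-\partial_x^2$ with domain $\{w\in H^2:B_aw=0\}$. This operator is self-adjoint. If $w(0)\in D(A)$ and $f\in W^{1,1}(0,T;L^2)$, then the mild solution of $iw_t-Aw=f$ lies in $C([0,T];D(A))\cap C^1([0,T];L^2)$ \cite[Ch.~4]{ch}. Differentiating Duhamel's formula gives
\begin{equation}\label{duh}
\|w_t(t)\|\le\|w_t(0)\|+\int_0^t\|f_t\|\,dt'.
\end{equation}
The next lemma is standard.

\stm{Lemma 4.1.} {\it Let $L\le\infty$. Problem (\ref{nls}), (\ref{ibv}) has at most one solution. Let $b>\|q_0\|_\infty$, and suppose that every solution on an interval $[0,T']\subset[0,T]$ satisfies $\sup|q|<b$. Then a solution exists on $[0,T]$. Its norm in $\X_T$ is bounded in terms of $b$, $T$ and the norms of the data, uniformly in $L\ge1$ in the Dirichlet case.}

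\stm{Proof.} Let $\ell=\sum_a\eta(x-a)[\Pi_ag_a+(x-a)(\I-\Pi_a)g_a]$, where $\eta$ is a cutoff with small support which equals $1$ near $0$. Then $B_a\ell=g_a$. Let $F_b$ be globally Lipschitz and equal to $F$ for $|q|\le b$. The problem
\[
iw_t-Aw=F_b(w+\ell)-i\ell_t-\ell_{xx},\qquad w(0)=q_0-\ell(0)\in D(A),
\]
has a unique mild solution in $C([0,T];L^2)$. We have $\|w(\tau)-w(0)\|\le C\tau$, and Gronwall's inequality for $w(t+\tau)-w(t)$ shows that $w$ is Lipschitz in $t$. So the right-hand side is in $W^{1,\infty}(0,T;L^2)$. Hence $q=w+\ell\in\X_T$, with the stated bound.

This function solves (\ref{nls}) until $\|q(t)\|_\infty$ reaches $b$, which by hypothesis never happens. Uniqueness holds because elements of $\X_T$ are bounded. $\square$

\subsection*{\it 4.2. The Neumann and Robin problems}

For $0<\delta\le1$ and $J=[t_0,t_1]$ with $|J|\le\delta$, put
\[
[w]=\delta^{-1/8}\|w\|_{L^4((0,L)\times J)}+\delta^{-1/4}\sum_a\|w(a,\cdot)\|_{L^2(J)} .
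\]

\stm{Lemma 4.2.} {\it Let $w\in C(J;H^2)\cap C^1(J;L^2)$ satisfy $iw_t+w_{xx}=f$, with $\Pi_aw=0$ and $(\I-\Pi_a)w_x=\gamma_a(t)$ at $x=a$. Then, with $C$ depending only on $n$ and $L$,
\[
[w]\le C\Big(\|w(t_0)\|+\delta^{1/8}\|f\|_{L^{4/3}((0,L)\times J)}+\delta^{1/4}\sum_a\|\gamma_a\|_{L^2(J)}\Big).
\]}

\stm{Proof.} Let $t_0=0$ and $R_a=\I-2\Pi_a$. Extend $w$ to $x\in\mathbb R$ by $w(2a-x)=R_aw(x)$, and extend $f$ in the same way. The extension of $w$ is continuous, and $w_x$ jumps by $\pm2\gamma_a$ at $x=a$. So $iw_t+w_{xx}=f+d$, where $d$ consists of point masses of size $2|\gamma_a(t)|$ at the points $a+2L\mathbb Z$.

Moreover $w(x+2L)=R_LR_0w(x)$. After diagonalizing the unitary matrix $R_LR_0$, it suffices to treat one component. It has a Fourier series in $e^{i\xi x}$, $\xi\in\beta+(\pi/L)\mathbb Z$, for some real $\beta$.

For such functions $u(x,t)$, $t\in\mathbb R$, with space-time Fourier transform $\hat u(\xi,\tau)$, define
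\[
\omega=\big(1+\delta^2(\tau+\xi^2)^2\big)^{1/2},\qquad \|u\|_{(b)}=\|\omega^b\hat u\|_{\ell^2_\xi L^2_\tau}.
\]
Then
\begin{equation}\label{emb}
\|u\|_{L^4((0,2L)\times\mathbb R)}\le C\delta^{-3/8}\|u\|_{(3/8)},\qquad
\sup_x\|u(x,\cdot)\|_{L^2(\mathbb R)}\le C\delta^{-1/4}\|u\|_{(3/8)} .
\end{equation}
For $\delta=1$ and $\beta=0$ the first inequality is Bourgain's $L^4$ estimate \cite{bou}, \cite[Proposition 2.13]{tao}. A Galilean transformation gives it for all $\beta$. It follows for $\delta<1$ because $\omega/\delta$ increases as $\delta$ decreases. For the second inequality, note that at most $C(2^j/\delta)^{1/2}$ values of $\xi$ satisfy $\omega\le2^j$. Hence $\sum_\xi\omega^{-3/4}\le C\delta^{-1/2}$ for every $\tau$, and the Cauchy-Schwarz inequality applies.

Continue $w$ beyond $t_1$ by the free flow. Let $u=e^{-t/\delta}w$ for $t\ge0$ and $u=0$ for $t<0$. Then $(i\partial_t+\partial_x^2+i/\delta)u$ is the sum of ${\bf 1}_Je^{-t/\delta}(f+d)$ and the point mass $iw(0)$ at $t=0$. The symbol of this operator has modulus $\omega/\delta$. Using $\int\omega^{-5/4}d\tau=C/\delta$ and the duals of (\ref{emb}), we get
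\[
\|u\|_{(3/8)}\le C\delta^{1/2}\|w(0)\|+C\delta\Big(\delta^{-3/8}\|f\|_{L^{4/3}}+\delta^{-1/4}\sum_a\|\gamma_a\|_{L^2}\Big).
\]
Finally, $[w]\le C\delta^{-1/2}\|u\|_{(3/8)}$ by (\ref{emb}). $\square$

\stm{Theorem 4.3.} {\it Let $\M$, $L$ and $T$ be arbitrary, and assume that $\Pi_ag_a=0$ for $a=0,L$. (This is no restriction for the Neumann and Robin problems.) Then (\ref{nls}), (\ref{ibv}) has a unique solution in $\X_T$.}

\stm{Proof.} Let $q$ be a solution on $[0,T']$. The constants below may depend on the data and on $T$, but not on $T'$. Put $N(t)=1+\|q(t)\|^2$. Since $q^*\M q$ and $\chi_a$ are real,
\begin{equation}\label{mass}
|N'(t)|=2\Big|\big[\Im q^*q_x\big]_0^L\Big|\le2\sum_a|g_a(t)|\,|q(a,t)| .
\end{equation}
Lemma 4.2, with $f=F(q)$ and $\gamma_a=\chi_aq(a,\cdot)+g_a$, gives
\[
[q]\le C\big(N(t_0)^{1/2}+\delta^{1/2}[q]^3+\delta^{1/2}[q]\big).
\]
The quantity $[q]$ is continuous in $t_1$ and vanishes at $t_1=t_0$. So there is $c>0$ such that
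\begin{equation}\label{loc}
[q]\le CN(t_0)^{1/2}\qquad\mbox{whenever}\quad\delta\le cN(t_0)^{-2}.
\end{equation}
Take $\delta=cN(t_0)^{-2}$. By (\ref{mass}) and (\ref{loc}), for $t\in J$,
\[
N(t)\le N(t_0)+C\delta^{3/4}N(t_0)^{1/2}=(1+Cc^{-1/4}\delta)N(t_0).
\]
Along successive steps this gives $N(t)\le N(0)e^{C(1+t)}$. In particular the step lengths are bounded below, so the steps cover $[0,T']$ and $N\le C$ there.

By (\ref{loc}) we can now fix one $\delta$ for which $\delta^{1/2}(1+[q]^2)$ is as small as we wish on every $J$. For $w(t)=q(t+\tau)-q(t)$ we have
\[
|f|\le C\big(|q(t+\tau)|^2+|q(t)|^2\big)|w|,\qquad |\gamma_a|\le C\big(|w(a,t)|+\tau\big).
\]
Lemma 4.2 then gives $[w]\le C(\|w(t_0)\|+\tau)$. Consequently, on $J$,
\[
\|w(t)\|^2\le\|w(t_0)\|^2+2\|f\|_{L^{4/3}}\|w\|_{L^4}+2\sum_a\|\gamma_a\|_{L^2}\|w(a,\cdot)\|_{L^2}\le C(\|w(t_0)\|+\tau)^2 .
\]
Iterating and letting $\tau\to0$, we find $\|q_t(t)\|\le C(\|q_t(0)\|+1)\le C$. By (\ref{nls}) and (\ref{gn}),
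\[
\|q_{xx}\|\le\|q_t\|+C\|q\|_\infty^2\|q\|\le C+C\|q\|_{H^2}^{1/2}.
\]
So $q$ is bounded in $H^2$, and Lemma 4.1 applies. $\square$

\subsection*{\it 4.3. The Dirichlet problem and the large $L$ limit}

For Dirichlet data the mass flux contains the unknown values $h_a(t)=q_x(a,t)$. The usual momentum identity controls only $\int h_a^*\M h_a\,dt$, which has no sign. We replace it by a nonlocal identity. Given a solution and a time $t_0$, define the $n\times n$ matrix $Y$ and the vector $r$ by
\[
Y(x,t)=\int_x^Lqp\,dy-i\int_{t_0}^t(q_xp-qp_x)(L,t')\,dt',\qquad r=q_x+Yq .
\]

\stm{Proposition 4.4.} {\it Let $\Pi_a=\I$ and $L\le\infty$. Both $q$ and $r$ solve $iw_t+w_{xx}=vw$ with the real potential $v=2pq$. For $w_1,w_2\in\{q,r\}$ and every bounded affine function $\phi(x)$,
\begin{equation}\label{green}
\Big[\int_0^L\phi\,w_1^*w_2\,dx\Big]_{t_0}^{t_1}
=i\int_{t_0}^{t_1}\Big(\big[\phi\,\mathcal J\big]_0^L-\int_0^L\phi'\mathcal J\,dx\Big)dt,\qquad \mathcal J=w_1^*w_{2x}-w_{1x}^*w_2,
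\end{equation}
where the boundary values at $x=a$ are
\begin{equation}\label{rb}
r=h_a+Yg_a,\qquad r_x=-ig_a'+(g_a^*\M g_a)g_a+Yh_a .
\end{equation}}

\stm{Proof.} Eq.~(\ref{nls}) gives $(qp)_t=i(q_xp-qp_x)_x$. Hence $Y_x=-qp$ and $iY_t=q_xp-qp_x$. With $\mathcal S=i\partial_t+\partial_x^2-v$ we obtain, in the sense of distributions,
\[
\mathcal S(Yq)=(iY_t+Y_{xx})q+2Y_xq_x=-2q\,(p_xq+pq_x)=-v_xq,\qquad \mathcal Sq_x=v_xq .
\]
Thus $\mathcal Sr=0$.

We have $r\in C([0,T];H^1)$. Also $r_x=-iq_t+(pq)q+Yq_x$, where the last two terms lie in $C([0,T];H^1)$. Mollify $q$ and $r$ in $t$. The mollified functions are smooth in $t$ with values in $H^2$, and they solve the free equation with the mollified $vq$ and $vr$ as sources. Green's formula applies to them.

Their boundary values, and those of their $x$-derivatives, are the mollifications of the continuous functions $g_a$, $h_a$ and (\ref{rb}). In the limit the source terms cancel because $v$ is real. This proves (\ref{green}) for interior times, and by continuity for all times. $\square$

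\vspace{0.1in}
Put $\nu(f)=1+\|f\|^2+\|f'\|^{2/3}$.

\stm{Theorem 4.5.} {\it Let $\Pi_a=\I$ and $|g_a|+|g_a'|\le g_*$ on $[0,T]$. There is a constant $C_*$, depending only on $\M$ and $g_*$, with the following property. If
\[
L_*:=e^{C_*(1+T)}\nu(q_0)\le L\le\infty,
\]
then (\ref{nls}), (\ref{ibv}) has a unique solution in $\X_T$, and $\nu(q(t))\le L_*$ on $[0,T]$. In particular, the Dirichlet problem on the half-line is globally solvable for every $\M$ and for data of any size.}

\stm{Proof.} In this proof the constants depend only on $\M$ and $g_*$. Let $q$ be a solution on $J=[t_0,t_1]$, where $|J|\le\delta\le1$. Put
\[
\lambda_0=\nu(q(t_0)),\qquad \HH^2=\sum_a\int_J|h_a|^2dt,\qquad \lambda=\lambda_0+\delta^{1/2}\HH .
\]
Then $\int_J|h_a|dt\le\lambda$. We use (\ref{green}) three times.

First take $w_1=w_2=q$ and $\phi=1$. This gives $\|q\|^2\le C\lambda$ on $J$, and then $|Y|\le C\lambda$. By (\ref{rb}), at $x=a$,
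\begin{equation}\label{rb2}
|r-h_a|\le C\lambda,\qquad |r_x|\le C\lambda(1+|h_a|).
\end{equation}

Next take $w_1=w_2=r$ and $\phi=1$. Since $\|r(t_0)\|^2\le C\lambda_0^3$ and $\|Yq\|^2\le C\lambda^3$, we get
\begin{equation}\label{en}
\|r\|^2+\|q_x\|^2\le C\lambda^3+C\lambda\sum_a\int_J(\lambda+|h_a|)(1+|h_a|)\,dt\le C\lambda(\lambda^2+\HH^2).
\end{equation}

Finally take $w_1=q$, $w_2=r$ and $\phi=1-2x/L$. By (\ref{rb2}), the boundary terms in (\ref{green}) equal $i\HH^2+O(\lambda^2)$. The left-hand side is at most $2\sup_J\|q\|\|r\|\le C\lambda(\lambda+\HH)$. In the interior term we use $\int q^*r_x\,dx=[q^*r]_0^L-\int q_x^*r\,dx$, together with (\ref{rb2}), (\ref{en}) and $L\ge1$. The result is
\begin{equation}\label{mom}
\HH^2\le C\lambda(\lambda+\HH)+C\delta\,\frac{\lambda}{L}\,(\lambda^2+\HH^2).
\end{equation}

If $\lambda\le L$ and $C\delta\le1/2$, then (\ref{mom}) implies $\HH\le C_1\lambda$, with $C_1$ independent of $\delta$. Fix $\delta$ so that also $C_1\delta^{1/2}\le1/2$. Then $\lambda\le L$ implies $\lambda\le2\lambda_0$.

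Now $\lambda$ is continuous in $t_1$ and equals $\lambda_0$ at $t_1=t_0$. So if $L>2\lambda_0$, we have $\lambda\le2\lambda_0$ for all $t_1\le t_0+\delta$. By (\ref{en}), $\nu(q(t))\le C_2\lambda_0$ on $J$.

The step $\delta$ does not depend on $\lambda_0$. We may assume $C_2\ge1$, and we choose $C_*$ so that $e^{C_*(1+T)}>2C_2^{1+T/\delta}$ for all $T$. The step can then be repeated as long as the solution exists in $[0,T]$, and it gives $\nu(q(t))\le L_*$. This bounds $\|q\|_\infty$, and Lemma 4.1 applies. $\square$

\vspace{0.1in}
In \cite{yan} the limit $L\to\infty$ is taken formally. For the Dirichlet problem it can now be justified.

\stm{Corollary 4.6.} {\it Let $q^\infty$ solve the Dirichlet problem on the half-line with data $q_0,g_0$. Let $\eta$ be smooth, equal to $1$ near $0$ and to $0$ near $1$. For large $L$, let $q^L$ solve the Dirichlet problem on $[0,L]$ with data $\eta(x/L)q_0$, $g_0$ and $g_L=0$. Then $q^L_x(0,t)\to q^\infty_x(0,t)$ uniformly on $[0,T]$ as $L\to\infty$.}

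\stm{Proof.} By Theorem 4.5 and Lemma 4.1, the functions $q^L$ exist and are uniformly bounded in $H^2$. The function $\eta(x/L)q^\infty$ has the same data as $q^L$. It solves (\ref{nls}) up to an error which tends to $0$ in $C([0,T];L^2)$. By Gronwall's inequality, the difference of the two functions tends to $0$ in this space. Now apply (\ref{gn}) on $(0,1)$. $\square$

\subsection*{\it 4.4. The effective characterization of the unknown boundary values}

Let $q^{[1]}$ solve the linear equation $iq_t+q_{xx}=0$ with the data (\ref{ibv}). For $j\ge2$ put
\begin{equation}\label{ser}
q^{[j]}=2\,\mathcal D\sum_{j_1+j_2+j_3=j}\big(q^{[j_1]*}\M q^{[j_2]}\big)q^{[j_3]},\qquad
(\mathcal Df)(t)=-i\int_0^te^{-i(t-t')A}f(t')\,dt',
\end{equation}
where $j_1,j_2,j_3\ge1$. The boundary values of $q^{[j]}$ are the coefficients of the amplitude expansion which is considered formally in \cite{lf,yan}.

\stm{Theorem 4.7.} {\it Under the hypotheses of Theorem 4.3 or Theorem 4.5,
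\begin{equation}\label{ml}
\partial_x^lq(a,t)=\lim_{\alpha\downarrow0}\ \sum_{j=1}^\infty\frac{\partial_x^lq^{[j]}(a,t)}{\Gamma(1+\alpha j)},\qquad l=0,1,
\end{equation}
at each endpoint $a$. The series and the limit converge uniformly on $[0,T]$. Thus, for finite $L$, the RH data (\ref{G}) are computed from the prescribed data by (\ref{ser}), (\ref{ml}) and linear ordinary differential equations.}

\stm{Proof.} For $0\le\epsilon\le1$ the data $\epsilon q_0,\epsilon g_a$ satisfy the same hypotheses. The corresponding solution $q^{(\epsilon)}$ is the unique solution in $\X_T$ of
\[
q-\mathcal DF(q)=\epsilon q^{[1]} .
\]
Regard $\X_T$ as a real Banach space. The map $F$ is a continuous cubic polynomial from $\X_T$ to $C^1([0,T];L^2)$. By (\ref{duh}) and the equation for $\mathcal Df$,
\[
\|\mathcal Df\|_{\X_t}\le C\Big(\|f(0)\|+\int_0^t\|f_t\|\,dt'\Big).
\]
Let $\mathcal Kw=\mathcal D(F'(q^{(\epsilon)})w)$. Then $\mathcal Kw$ vanishes at $t=0$. If $w(0)=0$, then $\|\mathcal Kw\|_{\X_t}\le C\int_0^t\|w\|_{\X_{t'}}dt'$. Hence $\|\mathcal K^{j+1}\|\le C^{j+1}T^j/j!$, and $1-\mathcal K$ is invertible.

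By the analytic implicit function theorem and uniqueness, $q^{(\epsilon)}$ is real analytic in $\epsilon\in[0,1]$. It therefore extends holomorphically to a convex neighborhood of $[0,1]$, with values in the complexification of $\X_T$. Its Taylor coefficients at $0$ are the $q^{[j]}$.

The entire functions $\mathcal E_\alpha(\zeta)=\sum_{j\ge0}\zeta^j/\Gamma(1+\alpha j)$ tend to $1/(1-\zeta)$ as $\alpha\downarrow0$, uniformly on compact subsets of $\C\setminus[1,\infty)$ (Mittag-Leffler; see \cite[\S\S4.11, 8.10]{hardy}). Integrating over a curve around $[0,1]$ in the neighborhood, we get
\[
\sum_{j\ge1}\frac{q^{[j]}}{\Gamma(1+\alpha j)}=\frac1{2\pi i}\oint q^{(\epsilon)}\mathcal E_\alpha(1/\epsilon)\frac{d\epsilon}{\epsilon}
\longrightarrow\frac1{2\pi i}\oint\frac{q^{(\epsilon)}\,d\epsilon}{\epsilon-1}=q
\]
in $\X_T$. Taking boundary values gives (\ref{ml}). $\square$

\section{The linearizable boundary conditions}

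In this section
\begin{equation}\label{lin}
g_a=0,\qquad \Pi_a\M=\M\Pi_a,\qquad a=0,L .
\end{equation}
This includes both cases of \cite[Proposition 5.4]{yan}. It also allows Dirichlet conditions for some polarizations and Robin conditions for the others, and $\Pi_0$ need not commute with $\Pi_L$. By Theorem 4.3, the solution exists for all $t\ge0$ and every $L$.

\subsection*{\it 5.1. The monodromy matrix}

For $|k|>\max_a|\chi_a|$ define
\begin{equation}\label{mon}
K_a(k)=\diag\Big(\Pi_a+\frac{i\chi_a-2k}{i\chi_a+2k}(\I-\Pi_a),\ 1\Big),\qquad
\T(k)=K_0(k)^{-1}s(-k)K_L(k)e^{-2ikL\sigma}s(k)^{-1}.
\end{equation}
The function $s(k)$ involves only $q_0$, so $\T(k)$ contains no boundary values. Put
\[
Q(t,k)=P((L,t),(0,t),k),\qquad \T(z,k)=\Psi(z,k)\T(k)\Psi(z,k)^{-1}.
\]

\stm{Proposition 5.1.} {\it With $K_a=K_a(k)$, we have $E(a,t,-k)=K_aE(a,t,k)K_a^{-1}$ and
\begin{equation}\label{mont}
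\T((0,t),k)=K_0^{-1}Q(t,-k)^{-1}K_LQ(t,k),\qquad \T((L,t),k)=Q(t,k)K_0^{-1}Q(t,-k)^{-1}K_L .
\end{equation}}

\stm{Proof.} At $x=a$, conditions (\ref{ibv}) and (\ref{lin}) give $\Pi_aq=0$, $p\Pi_a=0$ and
\[
W_{12}=(2k+i\chi_a)q+i\Pi_aq_x,\qquad W_{21}=(2k-i\chi_a)p-ip_x\Pi_a .
\]
Hence $W(-k)=K_aW(k)K_a^{-1}$, and $K_a$ commutes with $U^2$ and $\sigma$. This proves the claim about $E$.

It also shows that $\Phi_a(k)=P((a,t),(a,0),k)$ satisfies $\Phi_a(-k)=K_a\Phi_a(k)K_a^{-1}$. Since $Q(t,k)=\Phi_L(k)Q(0,k)\Phi_0(k)^{-1}$, we obtain
\[
K_0^{-1}Q(t,-k)^{-1}K_LQ(t,k)=\Phi_0(k)\big[K_0^{-1}Q(0,-k)^{-1}K_LQ(0,k)\big]\Phi_0(k)^{-1}.
\]
The bracket equals $\T(k)$, because $Q(0,k)=e^{-ikL\sigma}s(k)^{-1}$. This is the first identity in (\ref{mont}). Conjugating it by $Q(t,k)$ gives the second. $\square$

\subsection*{\it 5.2. The spectral projection}

The eigenvalues of $\T(k)$ solve an equation of degree $n+1$ and may have infinitely many branch points. We only need to separate one eigenvalue from the rest, and only on the set
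\[
\Delta_\rho=\{k\in\C:\ |k|\,|\Im k|\ge\rho\}.
\]
Its boundary consists of two disjoint smooth curves, one in each half-plane. Outside $\Delta_\rho$ we have
\begin{equation}\label{strip}
|\Im k|\le\sqrt\rho,\qquad |\Im k^2|\le2\rho ,
\end{equation}
so the exponentials $e^{\pm i\theta}$ stay bounded there.

\stm{Proposition 5.2.} {\it Let $z=(0,t)$ or $(L,t)$. There are constants $\rho$ and $C$, depending only on $\M$, $L$, $\chi_0$, $\chi_L$ and a bound for $\|q(t)\|_{H^2}$, such that the following holds on $\Delta_\rho$. Counted with multiplicity, $\T(z,k)$ has exactly one eigenvalue of smallest modulus if $\Im k>0$, and exactly one of largest modulus if $\Im k<0$. The spectral projection $\PP(z,k)$ of this eigenvalue is analytic in $k$, and
\[
|\PP(z,k)-\iota_-\iota_-^*|\le C/|k| .
\]}

\stm{Proof.} Put $\check Q(k)=E(L,t,k)^{-1}Q(t,k)E(0,t,k)$. By Proposition 5.1, the matrix $E(z)^{-1}\T(z)E(z)$ is given by (\ref{mont}) with $\check Q$ in place of $Q$. Proposition 2.1(ii) applies to both $\check Q(k)$ and $\check Q(-k)^{-1}$, with $\vartheta=kL$. Also $K_a$ is block diagonal and equals $\diag(-R_a,1)+O(1/k)$, where $R_a=\I-2\Pi_a$. Therefore
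\[
e^{-2L|\Im k|}E^{-1}\T E=\mathcal N+Z,\qquad
\mathcal N=e^{-2L|\Im k|}\diag\big(e^{-2ikL}R_0R_L,\ e^{2ikL}\big),
\]
with $|Z|\le C|k|^{-1}$ and $|Z^{\rm o}|\le C|k|^{-2}$.

The matrix $\mathcal N$ is normal. Let $\zeta$ be its last diagonal entry. The eigenvalues of its upper block have a common modulus, which differs from $|\zeta|$ by $d=1-e^{-4L|\Im k|}$. On $\Delta_\rho$ we have $|k|\ge\sqrt\rho$ and $|k|d\ge c\min(\rho,\sqrt\rho)$, with $c=c(L)>0$. For large $\rho$ we thus have $|k|d\ge1$ and $|Z^{\rm d}|\le|Z|\le d/4$.

On the circle with center $\zeta$ and radius $d/2$, the resolvents of $\mathcal N+Z$ and $\mathcal N+Z^{\rm d}$ are then bounded by $4/d$. The Riesz projection of $\mathcal N+Z^{\rm d}$ for this circle is $\iota_-\iota_-^*$. By the resolvent identity, that of $\mathcal N+Z$ differs from it by at most
\[
\frac d2\Big(\frac4d\Big)^2|Z^{\rm o}|\le\frac{C}{|k|}.
\]
For large $\rho$ it therefore has rank one.

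All eigenvalues of $\mathcal N+Z$ lie within $d/4$ of the spectrum of $\mathcal N$. So the modulus of the eigenvalue inside the circle is separated from the other moduli by at least $d/2$, in the stated direction. The eigenvalue is simple and is uniquely specified by this property, so its projection is analytic and single-valued. Conjugation by $E=\I+O(1/k)$ completes the proof. $\square$

\subsection*{\it 5.3. The RH problem in terms of the initial datum}

Let $\PP(k)$ be the projection of Proposition 5.2 at $z=(0,0)$, that is, for the matrix $\T(k)$. Define
\begin{equation}\label{Glin}
G(k)=\big((\I-\PP(k))\iota_+,\ \PP(k)\iota_-\big)=\I+O(1/k).
\end{equation}
We fix $\rho$ so large that $G$ is defined and $|G-\I|\le1/2$ on $\Delta_\rho$. This choice depends on $q_0$ only through $\|q_0\|_{H^2}$.

\stm{Theorem 5.3.} {\it Let $n$, $\M$ and $L$ be arbitrary, assume (\ref{lin}), and let $q_0\in H^2$ satisfy $B_aq_0=0$. For every $x\in[0,L]$ and $t\ge0$ there is exactly one matrix $m(x,t,k)$ with the following properties:
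\begin{itemize}
\item $m$ is analytic off the two curves $|k|\,\Im k=\pm\rho$, and continuous up to them from each side;
\item its boundary values $m_{\rm out}$ from $\Delta_\rho$ and $m_{\rm in}$ from the region between the curves satisfy
\[
m_{\rm out}=m_{\rm in}\,e^{-i(kx+2k^2t)\sigma}\,G(k)\,e^{i(kx+2k^2t)\sigma};
\]
\item $m\to\I$ uniformly as $k\to\infty$.
\end{itemize}
Formula (\ref{rec}) gives the unique global solution of (\ref{nls}), (\ref{ibv}).

The same holds for the $L$-periodic problem with periodic $q_0\in H^2_{\rm loc}$, if (\ref{mon}) is replaced by $\T(k)=e^{-ikL\sigma}s(k)^{-1}$.}

\stm{Proof.} Fix $T$, and let $q$ be the solution from Theorem 4.3. We verify the hypothesis of Lemma 3.1 for the data $G$ on $\Delta_\rho$ and $\I$ between the curves. Choose $\rho'>\rho$ so that Proposition 5.2 holds on $\Delta_{\rho'}$ at all four corners of $\Omega$.

Outside $\Delta_{\rho'}$, the bounds (\ref{strip}) hold with $\rho'$. Proposition 2.1(i) then gives $\Psi e^{i\theta\sigma}\to\I$. On $\Delta_\rho\setminus\Delta_{\rho'}$ we also have $e^{-i\theta\sigma}Ge^{i\theta\sigma}\to\I$, by (\ref{Glin}). It remains to treat $k\in\Delta_{\rho'}$.

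Write $\PP_-=\PP$ and $\PP_+=\I-\PP$. The eigenvalue in Proposition 5.2 is selected by its modulus, which conjugation preserves. Hence, at the corners,
\[
\PP_\pm(z,k)=\Psi(z,k)\PP_\pm(k)\Psi(z,k)^{-1}.
\]
By Corollary 2.2 and Proposition 5.2,
\[
y_\pm(z):=\Xi_\pm(z,k)\,\PP_\pm(z_\pm,k)\,\iota_\pm=\iota_\pm+O(|k|^{-1/2}),
\]
uniformly in $z\in\Omega$.

The columns of $y_\pm(0,0)$ lie in the range of $\PP_\pm(k)$, which is spanned by the columns of $G\iota_\pm$. So $y_\pm(0,0)=G\iota_\pm c_\pm$, where
\[
c_\pm=\iota_\pm^*G^{-1}y_\pm(0,0)=\I+O(|k|^{-1/2}).
\]
Since $y_\pm(z)=e^{\pm i\theta(z)}\Psi(z)y_\pm(0,0)$, we conclude that
\[
\Psi Ge^{i\theta\sigma}=\big(y_+c_+^{-1},\ y_-c_-^{-1}\big)=\I+O(|k|^{-1/2}).
\]
Lemma 3.1 now gives the assertion for $t\le T$. Neither $\rho$ nor $G$ depends on $T$, so it holds for all $t\ge0$.

In the periodic case, Lemmas 4.1 and 4.2 and Theorem 4.3 hold with the same proofs. One takes the periodic operator $A$, uses the periodic extension instead of reflections, and drops the boundary terms. We have $\Phi_L=\Phi_0$ and $E(L,t,k)=E(0,t,k)$, so $\T(z,k)=Q(t,k)$ at both $z=(0,t)$ and $z=(L,t)$. Proposition 5.2 follows with $L$ in place of $2L$ and $\I$ in place of $R_0R_L$. The argument above is unchanged. $\square$

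\stm{Remark 5.4.} One case is not settled here. For indefinite $\M$, nonzero Dirichlet data and $L<L_*$, the last term of (\ref{mom}) cannot be absorbed, and we do not know whether the solution can blow up. In that case it exists for a short time by the proof of Lemma 4.1, and Theorem 3.2 represents it for as long as it exists.

\begin{thebibliography}{99}\small
\bibitem{zs} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP 34 (1972) 62.
\bibitem{man} S. V. Manakov, Sov. Phys. JETP 38 (1974) 248.
\bibitem{f} A. S. Fokas, A unified transform method for solving linear and certain nonlinear PDEs, Proc. R. Soc. Lond. A 453 (1997) 1411.
\bibitem{fi} A. S. Fokas and A. R. Its, The nonlinear Schr\"odinger equation on the interval, J. Phys. A 37 (2004) 6091.
\bibitem{lf} J. Lenells and A. S. Fokas, The unified method: III. Non-linearizable problems on the interval, J. Phys. A 45 (2012) 195203.
\bibitem{xf} J. Xu and E. Fan, Initial-boundary value problem for integrable nonlinear evolution equations with $3\times3$ Lax pairs on the interval, arXiv:1509.02617.
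\bibitem{tian} S.-F. Tian, Initial-boundary value problems for the general coupled nonlinear Schr\"odinger equation on the interval via the Fokas method, J. Differential Equations 262 (2017) 506.
\bibitem{yan} Z. Yan, An initial-boundary value problem of the general three-component nonlinear Schr\"odinger equation with a $4\times4$ Lax pair on a finite interval, arXiv:1704.08561.
\bibitem{cb} R. Carroll and Q. Bu, Solution of the forced nonlinear Schr\"odinger (NLS) equation using PDE techniques, Appl. Anal. 41 (1991) 33.
\bibitem{bsz} J. L. Bona, S.-M. Sun and B.-Y. Zhang, Nonhomogeneous boundary-value problems for one-dimensional nonlinear Schr\"odinger equations, J. Math. Pures Appl. 109 (2018) 1.
\bibitem{is} A. Its and D. Shepelsky, Initial boundary value problem for the focusing NLS equation with Robin boundary condition: half-line approach, arXiv:1201.5948.
\bibitem{ll} J. M. Lee and J. Lenells, The Robin problem for the nonlinear Schr\"odinger equation on the half-line, arXiv:2111.02629.
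\bibitem{fl} A. S. Fokas and J. Lenells, A new approach to integrable evolution equations on the circle, arXiv:2103.04728.
\bibitem{dfl} B. Deconinck, A. S. Fokas and J. Lenells, The implementation of the unified transform to the nonlinear Schr\"odinger equation with periodic initial conditions, Lett. Math. Phys. 111 (2021) 17.
\bibitem{hs} I. T. Habibullin and S. I. Svinolupov, Integrable boundary value problems for the multicomponent Schr\"odinger equations, Physica D 87 (1995) 134.
\bibitem{dfr} A. Doikou, D. Fioravanti and F. Ravanini, The generalized non-linear Schr\"odinger model on the interval, arXiv:0706.1515.
\bibitem{cz} V. Caudrelier and Q. C. Zhang, Vector nonlinear Schr\"odinger equation on the half-line, J. Phys. A 45 (2012) 105201.
\bibitem{eei} J. N. Elgin, V. Z. Enolskii and A. R. Its, Effective integration of the nonlinear vector Schr\"odinger equation, arXiv:math-ph/0501072.
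\bibitem{zhou} X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, Comm. Pure Appl. Math. 42 (1989) 895.
\bibitem{bm} D. Bilman and P. D. Miller, A robust inverse scattering transform for the focusing nonlinear Schr\"odinger equation, Comm. Pure Appl. Math. 72 (2019) 1722.
\bibitem{kwxz} S. Kotani, Y. Wang, J. Xu and S. Zhang, Global flows for the cubic nonlinear Schr\"odinger equation without decay assumptions, arXiv:2609.23324.
\bibitem{skl} E. K. Sklyanin, Boundary conditions for integrable equations, Funct. Anal. Appl. 21 (1987) 164.
\bibitem{zhang} C. Zhang, On an inverse scattering transform for the nonlinear Schr\"odinger equation on the half-line, arXiv:2106.02336.
\bibitem{ss} J. Sidorenko and W. Strampp, Multicomponent integrable reductions in the Kadomtsev-Petviashvili hierarchy, J. Math. Phys. 34 (1993) 1429.
\bibitem{mrsz} M. Mintchev, E. Ragoucy, P. Sorba and Ph. Zaugg, Yangian symmetry in the nonlinear Schr\"odinger hierarchy, J. Phys. A 32 (1999) 5885.
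\bibitem{ch} T. Cazenave and A. Haraux, {\it An Introduction to Semilinear Evolution Equations}, Oxford University Press, 1998.
\bibitem{bou} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, Geom. Funct. Anal. 3 (1993) 107.
\bibitem{tao} T. Tao, {\it Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS 106, AMS, 2006.
\bibitem{hardy} G. H. Hardy, {\it Divergent Series}, Oxford University Press, 1949.
\end{thebibliography}

\end{document}
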